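\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\rmd}{\mathrm d}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tG}{\widetilde G}

\begin{document}
\title[Rare events of the stochastic NLS equation]{Rare events of the stochastic NLS equation: Optimal relative error of a splitting scheme and computation at nearly Monte Carlo cost}
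\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponentially small probability that a smooth observable of the stochastic nonlinear Schr\"odinger equation, with multiplicative noise of intensity $\epsilon$, exceeds a threshold. For the split-step Fourier scheme with timestep $\tau$ and no CFL condition, we prove that the logarithm of this probability is reproduced with error $O(\tau^2/\epsilon)$, up to an exponentially small term, and that the numerical rate function converges with order two. Both bounds are sharp, so the scheme needs $\tau=o(\sqrt\epsilon)$ in general. We then remove this restriction. For every $\eta>0$ we construct an estimator with relative root mean square error $\delta\ge e^{-c/\epsilon}$ whose total cost, including discretization and optimization, is $O(\epsilon^{-\eta}\delta^{-2-\eta})$. The results hold for almost every threshold, with no convexity assumption and no uniqueness or Hessian condition on the most likely path. They cover the defocusing cubic equation in dimensions one to three and the focusing cubic equation in dimension one.
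\end{abstract}
\maketitle

\section{Introduction}

Nonlinear waves in a rapidly fluctuating medium are described by the stochastic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\rmd u^\epsilon=\bfi\big(\Delta u^\epsilon+\lambda|u^\epsilon|^{2q}u^\epsilon\big)\rmd t-\bfi\sqrt\epsilon\,u^\epsilon\circ\rmd W(t)\quad\text{in }(0,T]\times\mathbb T^d,\qquad u^\epsilon(0)=u_0 .
\end{equation}
Here $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\lambda=\pm1$, $q\in\mathbb N_+$, and $W=\sum_{l\ge1}\phi_l\beta_l$ with real functions $\phi_l$ and independent Brownian motions $\beta_l$. In applications such as optical transmission \cite{DG}, the noise is weak and one wants the probability of a failure,
\begin{equation}\label{prob}
P^\epsilon:=\bbP\big(F(u^\epsilon(T))\ge a\big).
\end{equation}
Typical observables $F$ are the intensity at a point, the mass in a window and the energy. The large deviation principle (LDP) says that $P^\epsilon$ decays like $e^{-I(a)/\epsilon}$, where $I(a)$ is the value of a nonconvex control problem; see \cite{Gautier}.

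Absolute errors of schemes for \eqref{nls} are estimated, among others, in \cite{dBD,Liu,CHLZ,Cui}. Such estimates say nothing about \eqref{prob} unless the timestep is exponentially small. Chen, Dang and Hong \cite{CDH} proved an LDP for an adaptive scheme for the one-dimensional cubic equation with fixed discretization parameters. Their result leaves open whether the numerical rate function and the numerical probabilities are close to the exact ones. For stochastic partial differential equations (SPDEs) with globally Lipschitz coefficients, Hong, Jin and Sheng \cite{HJS} proved that fully discrete one-point rate functions converge, without an order; orders for stochastic ordinary differential equations are in \cite{HJS0}. For elliptic problems with finitely many Gaussian parameters and convex failure sets, \cite{WLPU} bounds the discretization error of a failure probability relative to its half-space approximation.

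Sampling the event is a second difficulty. Provably efficient importance sampling is known for diffusions in finite dimensions \cite{VW}, for linear SPDEs \cite{SS}, and for reaction-diffusion equations in the moderate deviation regime \cite{GSS}. It is pointed out in \cite{SS} that, for a nonlinear SPDE, one has to identify a low-dimensional manifold on which the event takes place and to project onto it. Practical methods for large systems are built around a minimizer of the control problem \cite{TS,STGS,LRSS}, and the sharp estimate in \cite{STGS} assumes that this minimizer is unique and nondegenerate.

We address two questions.
\begin{itemize}
\item[(i)] How small must the timestep be for a standard scheme to reproduce $P^\epsilon$ with small relative error?
\item[(ii)] How many operations are needed in total to compute $P^\epsilon$ to a given relative accuracy?
\end{itemize}

For (i), let $P_h^\epsilon$ and $I_h(a)$ be the probability and the rate function given by the split-step Fourier scheme with timestep $\tau$. Theorem \ref{thm1} states that, for almost every threshold $a$,
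\[
\Big|\log\frac{P^\epsilon_h}{P^\epsilon}\Big|\le C\Big(\frac{\tau^2}{\epsilon}+e^{-c/\epsilon}\Big),\qquad |I_h(a)-I(a)|\le C\tau^2,
\]
with no relation between $\tau$ and $\epsilon$. Both orders are attained. For (ii), Theorem \ref{thm2} gives, for every $\eta>0$, an estimator with relative error $\delta\ge e^{-c/\epsilon}$ and total cost
\[
C\epsilon^{-\eta}\delta^{-2-\eta}.
\]
Up to arbitrarily small powers of $1/\delta$ and $\log(1/P^\epsilon)$, this is the number of samples that plain Monte Carlo uses for an event of probability $\frac12$. In both theorems the minimizers may be degenerate and may form a continuum. We are not aware of an earlier convergence order for numerical rate functions of an SPDE with superlinear drift, or of an earlier bound of this kind on the total cost for a nonlinear SPDE.

To prove the first theorem, we pass from timestep $2\tau$ to timestep $\tau$ by sliding pairs of nonlinear substeps apart, and we differentiate the logarithm of the probability along this deformation. The derivative is a sum of double commutators, in which every derivative of the indicator function after the first comes with a factor $\epsilon$. An integration by parts in the radial direction bounds these terms by the probability itself. For the second theorem, we show that the control problem is uniformly convex transversally to a sphere of fixed finite dimension. Then $P^\epsilon$ becomes an integral over this sphere of $e^{-S/\epsilon}$ times an expectation that is stable uniformly in $\epsilon$. The function $S$ comes from a smooth deterministic problem and is computed with arbitrarily high order. The weight $e^{-S/\epsilon}$ is sampled by a semialgebraic procedure which is insensitive to the shape of the set of minimizers.

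Several ingredients are classical: the gauge transformation \cite{BRZ}, weak error analysis combined with Gaussian integration by parts \cite{TT,BT}, Laplace's method on Wiener space \cite{BA,KS}, directional simulation \cite{Bj}, and multilevel Monte Carlo \cite{Giles}. A low-dimensional subspace is also used for rare event sampling in \cite{TS}. Our results require smooth data and spatially smooth noise. The constants are not explicit, and those in Theorem \ref{thm2} may be very large.

Section \ref{sec2} presents the scheme and its pathwise regularity. Section \ref{sec3} answers question (i), and Section \ref{sec4} answers question (ii).

We end with notation and standing hypotheses. The norm and the real inner product of $\bbH^s=H^s(\mathbb T^d;\mathbb C)$ are $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$. We assume that $u_0\in C^\infty$ and that $\|\phi_l\|_s\le C_{s,b}l^{-b}$ for all $s,b$. We write $\phi\cdot\xi=\sum_l\phi_l\xi_l$. The observable $F:\bbH^{s_0}\to\mathbb R$, with an integer $s_0>d/2$, is smooth in the real sense, and each of its derivatives is bounded on bounded sets. The $C^j$ norm is the supremum norm of the Fr\'echet derivatives of order at most $j$. The positive constants $c,C$ may vary, and never depend on $\epsilon$, $\delta$ or the mesh.

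\section{The splitting fully discrete scheme}\label{sec2}

Let $\tau=T/M$ and $t_j=j\tau$. Let $\mathcal I_N$ be trigonometric interpolation of degree $N$ on the uniform grid with $(2N+1)^d$ points. For a continuous path $w=(w_l)_{l\ge1}$ put $\xi_{j,l}=w_l(t_j)-w_l(t_{j-1})$. The scheme starts from $U_0=\mathcal I_Nu_0$ and reads
\begin{equation}\label{scheme}
\widetilde U_j=e^{\bfi\tau\Delta/2}U_{j-1},\qquad
U_j=e^{\bfi\tau\Delta/2}\,\mathcal I_N\Big[\exp\Big(\bfi\lambda\tau|\widetilde U_j|^{2q}-\bfi\sum_{l\le N}\phi_l\xi_{j,l}\Big)\widetilde U_j\Big].
\end{equation}
It is explicit and conserves mass. Inside probabilities and expectations we always take $w=\sqrt\epsilon B$, where $B=(\beta_l)_{l\ge1}$. We write $h=(\tau,N)$ and assume throughout that
\[
N\ge M^\gamma\quad\text{for some fixed }\gamma>0 .
\]
There is no upper bound on $N$.

Let $\HH$ be the space of paths with $\nu(0)=0$ and $\|\nu\|_\HH^2=\sum_l\int_0^T|\dot\nu_l|^2\rmd t<\infty$. Let $(e_i)_{i\ge1}$ be the Schauder functions, that is, the primitives of the $L^2(0,T)$-normalized Haar functions in their usual order. Fix an even integer $p\ge8$, and let $\EE$ be the separable Banach space of paths $w_l=\sum_iw_{i,l}e_i$ with
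\[
\|w\|_\EE^p=\sum_{i\ge1}i^{-2}\Big(\sum_{l\ge1}l^{-2}w_{i,l}^2\Big)^{p/2}<\infty .
\]
Then $\|\cdot\|_\EE\le\|\cdot\|_\HH$, and $\|\cdot\|_\EE^p$ is a continuous polynomial. Set
\[
\alpha_0=\tfrac12-\tfrac2p,\qquad\alpha=\tfrac12-\tfrac3p .
\]
The $i$th coefficient of $\phi\cdot w$ is $O(i^{2/p}\|w\|_\EE)$ in every $\bbH^s$. Summing over dyadic levels shows that $\phi\cdot w$ is $\alpha_0$-H\"older in time with values in $\bbH^s$, with norm at most $C_s\|w\|_\EE$.

The projection $\Pi_{M,N}$ onto the coordinates $i\le M$, $l\le N$ is orthogonal in $\HH$ and has norm one in $\EE$. If $M$ is a power of two, it is piecewise linear interpolation of $w_1,\dots,w_N$ at the points $t_j$. Moreover,
\begin{equation}\label{tail}
\|(1-\Pi_{m,m})\nu\|_\EE\le m^{-2/p}\|\nu\|_\HH,
\end{equation}
so closed balls of $\HH$ are compact in $\EE$. The coefficients of $B$ are independent standard Gaussians. Hence $B$ is a Gaussian vector in $\EE$ with Cameron--Martin space $\HH$. By Schilder's theorem \cite[Section 4.9]{Bog}, $\sqrt\epsilon B$ satisfies the LDP in $\EE$ with rate function $\frac12\|\cdot\|_\HH^2$.

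The substitution $u=e^{-\bfi\phi\cdot w}v$ turns \eqref{nls} into
\begin{equation}\label{gauge}
\partial_tv=\bfi\Delta_{w(t)}v+\bfi\lambda|v|^{2q}v,\qquad v(0)=u_0,\qquad\Delta_\xi:=\big(\nabla-\bfi\nabla(\phi\cdot\xi)\big)^2 .
\end{equation}
The first-order part of $\bfi\Delta_\xi$ is a real vector field. Thus, for integers $s\ge0$ and for $w$ in a bounded subset of $\EE$,
\begin{equation}\label{energy}
|\langle\bfi\Delta_{w(t)}v,v\rangle_s|\le C_s\|v\|_s^2,\qquad\big\||v|^{2q}v\big\|_s\le C_s\|v\|_{L^\infty}^{2q}\|v\|_s .
\end{equation}
By the energy method, \eqref{gauge} has a unique maximal smooth solution, and all its Sobolev norms are controlled as long as $\|v\|_{L^\infty}$ is bounded. Put $u^w=e^{-\bfi\phi\cdot w}v$, so that $u^\epsilon=u^{\sqrt\epsilon B}$, and define
\[
G(w)=F(u^w(T)),\qquad G_h(w)=F(U_M).
\]
We set $G(w)=-\infty$ if the solution does not reach time $T$. For $\nu\in\HH$, the function $u^\nu$ solves the skeleton equation
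\begin{equation}\label{skeleton}
\partial_tu=\bfi\Delta u+\bfi\lambda|u|^{2q}u-\bfi(\phi\cdot\dot\nu)u,\qquad u(0)=u_0 .
\end{equation}

\begin{assumption}\label{ass1}
For every $R>0$, the solutions of \eqref{skeleton} with $\|\nu\|_\HH\le R$ exist on $[0,T]$ and are uniformly bounded in $\bbH^{s_0}$.
\end{assumption}

\begin{remark}
For the cubic equation, Assumption \ref{ass1} holds for all $u_0$ and $T$ if $d=1$, or if $d\in\{2,3\}$ and $\lambda=-1$. Indeed, the mass is conserved and the energy changes at a rate at most $C\|\phi\cdot\dot\nu\|_{W^{1,\infty}}\|\nabla u\|_0$. This gives an $\bbH^1$ bound, which suffices for $d=1$. For $d=2,3$ we use the estimate in Bourgain spaces
\[
\big\||u|^2u\big\|_{X^{s,-b'}}\le C_s\|u\|_{X^{1,b}}^2\|u\|_{X^{s,b}},\qquad s\ge1,
\]
valid for some $0<b'<\frac12<b$ with $b+b'<1$; see \cite{Bou,BGT}. The potential term is at most $C_sR\|u\|_{X^{s,b}}$ in $L^2_t\bbH^s\subset X^{s,-b'}$. So the local theory bounds the growth of $\|u\|_s$ by a fixed factor on intervals whose length depends only on $s$, $R$ and the $\bbH^1$ bound.

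The Dirichlet problem on an interval, studied in \cite{CDH}, is included when $u_0$ has a smooth odd extension and the $\phi_l$ have smooth even extensions.
\end{remark}

\subsection{Regularity analysis}
We embed the time discretization in a larger family. Consider the vector fields
\[
X_0(z)=\bfi\Delta z,\qquad X_1(z)=\bfi\lambda|z|^{2q}z,\qquad Y_l(z)=-\bfi\phi_lz
\]
on $C^\infty(\mathbb T^d)$. They act on functions by $(Z\Psi)(z)=D\Psi(z)Z(z)$. A \emph{bracket} is one of these fields or an iterated commutator of them. The flows of $X_1,Y_1,Y_2,\dots$ preserve $|z|$ and commute. The $j$th \emph{kick} $K_j$ is the time-one flow of $\tau X_1+\sum_l\xi_{j,l}Y_l$. Given times $\sigma_j\in[t_{j-1},t_j]$, set
\begin{equation}\label{chain}
G_\sigma(w)=F\big(e^{\bfi(T-\sigma_M)\Delta}K_M\cdots K_2e^{\bfi(\sigma_2-\sigma_1)\Delta}K_1e^{\bfi\sigma_1\Delta}u_0\big).
\end{equation}
When each $\sigma_j$ is the midpoint, we write $G_\tau$. This is \eqref{scheme} without spatial discretization.

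A \emph{position} $\pp$ is an instant in one of the $2M+1$ consecutive flows in \eqref{chain}. Let $z_\pp$ be the state at $\pp$. Let $F_\pp(z)$ be the final value of $F$ when the rest of the composition is started from $z$ at $\pp$. Both depend on $w$, and $F_\pp(z_\pp)=G_\sigma$.

\begin{prop}\label{reg}
Let Assumption \ref{ass1} hold, let $R>0$, and put $\mathcal K=\{\|\nu\|_\HH\le R\}$. There are $\rho,\tau_0>0$ such that the following hold on $\UU=\{w:\operatorname{dist}_\EE(w,\mathcal K)<\rho\}$, for $\tau\le\tau_0$ and all $j,b$.
\begin{itemize}
\item[(i)] For brackets $Z_1,\dots,Z_n$, $n\ge0$, the function $w\mapsto(Z_1\cdots Z_nF_\pp)(z_\pp)$ is bounded in $C^j(\UU)$, uniformly in $\tau,\sigma,\pp$. Each occurrence of $Y_l$ contributes a factor $l^{-2}$ to the bound.
\item[(ii)] $G$ is smooth on $\UU$, and $\|G_\sigma-G\|_{C^j(\UU)}\le C_j\tau^\alpha$.
\item[(iii)] $\|G_h-G_\tau\|_{C^j(\UU)}\le C_{j,b}N^{-b}$.
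\end{itemize}
\end{prop}

\begin{proof}
We work on the $2\rho$-neighborhood $\UU'$ of $\mathcal K$.

\textit{Step 1: Stability.} Give every kick the duration $\tau$, so that positions are parametrized by $t\in[0,2T]$. Let $w_\pp$ be the noise accumulated up to $\pp$, interpolated linearly inside a kick. Then $v=e^{\bfi\phi\cdot w_\pp}z_\pp$ satisfies
\begin{equation}\label{unified}
\partial_tv=\chi\,\bfi\Delta_{w(\hat t)}v+(1-\chi)X_1(v),\qquad\hat t=\int_0^t(1-\chi),
\end{equation}
where $\chi=0$ during the kicks and $\chi=1$ otherwise. The mean of $\chi$ on each $[2t_{j-1},2t_j]$ is $\frac12$, so $|\hat t-t/2|\le\tau$. Equation \eqref{gauge}, run at half speed, is the case $\chi\equiv\frac12$.

Let $\bar v$ be a solution with $\chi\equiv\frac12$ and path $\bar w$, bounded in every $\bbH^s$. The function $f=\bfi\Delta_{\bar w(t/2)}\bar v-X_1(\bar v)$ is $\alpha_0$-H\"older in every $\bbH^s$. Therefore $\int_0^t(\chi-\frac12)f=O(\tau^{\alpha_0})$ in every $\bbH^s$. It follows that $\bar v+\int_0^t(\chi-\frac12)f$ solves \eqref{unified} up to a residual of size $O(\tau^{\alpha_0}+\|w-\bar w\|_\EE)$. By \eqref{energy}, the Gr\"onwall inequality and continuity,
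\begin{equation}\label{compare}
\sup_t\|v-\bar v\|_{s_0}\le C\big(\tau^{\alpha_0}+\|w-\bar w\|_\EE\big),
\end{equation}
provided the right side is less than one. If $v$ also has $\chi\equiv\frac12$, the same holds without the term $\tau^{\alpha_0}$.

First take $\bar w\in\mathcal K$. For small $\rho$ and $\tau_0$, we find that the exact and the split solutions are bounded in $\bbH^{s_0}$, hence in every $\bbH^s$, uniformly for $w\in\UU'$. Then take $\bar w=w$. This gives $|G_\sigma-G|\le C\tau^{\alpha_0}$ on $\UU'$.

\textit{Step 2: Derivatives.} Restart \eqref{unified} from the state $z$ at any position, and differentiate $n$ times at $(z_\pp,w)$ in directions $(z^i,w^i)$. The $n$th variation $v^{(n)}$ solves
\[
\partial_tv^{(n)}=\chi\,\bfi\Delta_{w(\hat t)}v^{(n)}+(1-\chi)DX_1(v)v^{(n)}+f_n .
\]
The source $f_n$ is a polynomial in $v$, the lower variations, their first spatial derivatives and their conjugates, with smooth coefficients built from $\phi\cdot w$ and $\phi\cdot w^i$. By \eqref{energy} and induction,
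\[
\|v^{(n)}\|_s\le C_{n,s}\prod_{i\le n}\big(\|z^i\|_{s+n}+\|w^i\|_\EE\big),\qquad s\ge s_0 .
\]
Every bracket is a polynomial in $z$, $\bar z$, the $\phi_l$ and their spatial derivatives, and it is linear in each occurrence of $\phi_l$. The chain rule now gives (i).

The one-dimensional interpolation inequality on segments, together with polarization, gives
\begin{equation}\label{interp}
\|f\|_{C^j(\UU)}\le C\|f\|_{C^0(\UU')}^{1-j/n}\|f\|_{C^n(\UU')}^{j/n},\qquad j\le n .
\end{equation}
Apply this with $n$ large to $G_\sigma-G_{\tau'}$, and let $\tau'\to0$. Since $\alpha<\alpha_0$, we obtain (ii).

\textit{Step 3: Spatial error.} We compare \eqref{scheme} with the interpolants of the states in \eqref{chain}, which are bounded in every $\bbH^s$. Interpolation and truncation of the noise produce a defect $O(N^{-b})$ per step, for every $b$. For trigonometric polynomials of degree $N$, the $L^2$ norm equals the discrete norm on the grid. The linear flow and the multiplication by the noise phase are isometries for this norm. The map $z\mapsto e^{\bfi\lambda\tau|z|^{2q}}z$ is $(1+C\tau)$-Lipschitz on bounded subsets of $\mathbb C$. So the $L^2$ error is $O(MN^{-b})$ as long as the $L^\infty$ error is at most one. Since $M\le N^{1/\gamma}$ and $b$ is arbitrary, the inverse inequality closes this induction. It also gives $|G_h-G_\tau|\le C_bN^{-b}$ on $\UU'$ for every $b$.

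When \eqref{scheme} is differentiated in $w$, the highest variation is again propagated in $L^2$ with factor $1+C\tau$. Its source is bounded by products of lower variations and powers of $N$. Hence $\|G_h\|_{C^n(\UU')}\le C_nN^{C_n}$, and \eqref{interp} yields (iii).
\end{proof}

\section{Optimal relative convergence order}\label{sec3}

Set $P_h^\epsilon=\bbP(G_h\ge a)$ and
\[
I(a)=\inf\big\{\tfrac12\|\nu\|_\HH^2:G(\nu)\ge a\big\},\qquad I_h(a)=\inf\big\{\tfrac12\|\nu\|_\HH^2:G_h(\nu)\ge a\big\}.
\]
We call $a$ \emph{regular} if $0<I(a)<\infty$ and $DG(\nu)\ne0$ at every minimizer $\nu$ for $I(a)$. This condition does not involve second derivatives.

\begin{thm}\label{thm1}
Let Assumption \ref{ass1} hold. Almost every $a$ with $0<I(a)<\infty$ is regular. For every regular $a$ there are $c,C,\epsilon_0,\tau_0>0$ such that, for all $\epsilon\le\epsilon_0$, $\tau\le\tau_0$ and $N\ge M^\gamma$,
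\begin{equation}\label{main1}
\Big|\log\frac{P_h^\epsilon}{P^\epsilon}\Big|\le C\Big(\frac{\tau^2}{\epsilon}+e^{-c/\epsilon}\Big).
\end{equation}
Moreover, $\epsilon\log P^\epsilon\to-I(a)$ and $\epsilon\log P_h^\epsilon\to-I_h(a)$ as $\epsilon\to0$, and $|I_h(a)-I(a)|\le C\tau^2$.
\end{thm}

Fix a regular $a$ and write $I=I(a)$. Take $\UU$ from Proposition \ref{reg} with $R^2=2I+2$. The set $\MM$ of minimizers is nonempty and weakly compact, because $G$ is continuous for the norm of $\EE$. It lies on the sphere of radius $r_0=\sqrt{2I}$, so it is compact in $\HH$.

Let $\nu\in\MM$. Minimality gives $G(\nu)=a$ and $DG(\nu)\nu\ge0$. By the Lagrange multiplier rule, $\nu$ is a nonzero multiple of the $\HH$-gradient $\nabla G(\nu)$. Hence $DG(\nu)\nu>0$. By compactness there are $c_0>0$ and $\rho_1\in(0,r_0/4)$ such that
\begin{equation}\label{trans}
x+y\in\UU\ \text{ and }\ D\tG(x+y)x\ge c_0\qquad\text{if }\operatorname{dist}_\HH(x,\MM)\le4\rho_1,\ \|y\|_\EE\le4\rho_1 .
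\end{equation}
Here and below, $\tG$ denotes $G$, some $G_\sigma$, or a convex combination of $G_\tau$ and $G_h$, with $\tau$ small. By Proposition \ref{reg}, these functions are uniformly smooth on $\UU$ and tend to $G$ as $\tau\to0$.

\begin{lemma}\label{local}
Let $O\subset\UU$ be an open neighborhood of $\MM$ in $\EE$. There are $c,c'>0$ such that, for small $\epsilon$ and $\tau$,
\[
\bbP(w\notin O,\ \tG\ge a-c')\le e^{-(I+2c)/\epsilon},\qquad\bbP(w\in O,\ \tG\ge a)\ge e^{-(I+c)/\epsilon}.
\]
In addition, every $\nu$ with $\frac12\|\nu\|_\HH^2\le I+c$ and $\tG(\nu)\ge a$ belongs to $O$.
\end{lemma}

\begin{proof}
The set $\mathcal C_t=\EE\setminus\big(O\cup\{w\in\UU:G(w)<a-t\}\big)$ is closed. As $t\downarrow0$, the compact sets $\mathcal C_t\cap\{\frac12\|\nu\|_\HH^2\le I+t\}$ decrease to $\MM\setminus O=\emptyset$. So one of them is empty, say for $t=3c<1$. A slight dilation of a minimizer gives $\nu'\in O$ with $\frac12\|\nu'\|_\HH^2<I+c$ and $G(\nu')>a+c'$, for some $c'\in(0,c)$. Take $\tau$ so small that $|\tG-G|\le c'$ on $\UU$. Then $\{w\notin O,\ \tG\ge a-c'\}\subset\mathcal C_{3c}$, which proves the last claim. The two bounds follow from Schilder's theorem for $\mathcal C_{3c}$ and for the open set $O\cap\{G>a+c'\}$.
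\end{proof}

Let $m\ge2$ be a power of two, and put $\Pi=\Pi_{m,m}$, $V=\Pi\HH$ and $k=\dim V=m^2$. For large $m$, the open set
\[
O=\{w:\operatorname{dist}_\HH(\Pi w,\MM)<\rho_1,\ \|w-\Pi w\|_\EE<\rho_1\}
\]
contains $\MM$. Choose a cutoff $\Theta(w)=\Theta_1(\Pi w)\Theta_2(\|w-\Pi w\|_\EE^p)$ with values in $[0,1]$ and bounded derivatives of all orders. We require that $\Theta=1$ on $O$, and that $\Theta=0$ when either distance in the definition of $O$ exceeds $2\rho_1$. For a smooth $\psi$ with $\mathbf 1_{[a,\infty)}\le\psi\le\mathbf 1_{[a-c',\infty)}$, define
\[
\PP(\tG)=\bbE[\Theta\,\psi(\tG)].
\]
No constant below depends on $\psi$. Lemma \ref{local} gives
\begin{equation}\label{negl}
\bbE[\mathbf 1_{\EE\setminus O}\,\psi(\tG)]\le e^{-c/\epsilon}\PP(\tG),\qquad\PP(\tG)\le\bbE[\psi(\tG)]\le(1+e^{-c/\epsilon})\PP(\tG).
\end{equation}

\begin{lemma}\label{ibp}
If $A\in C^n(\EE)$ vanishes outside the support of $\Theta$, then
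\[
\big|\bbE[\psi^{(n)}(\tG)A]\big|\le C_n\epsilon^{-n}\|A\|_{C^n}\PP(\tG).
\]
If $A$ also vanishes on $O$, the bound holds with an additional factor $e^{-c/\epsilon}$.
\end{lemma}

\begin{proof}
Let $\mathcal Df(w)=Df(w)\Pi w$. The variable $\Pi w$ has law $N(0,\epsilon\,\mathrm{Id}_V)$ and is independent of $w-\Pi w$. So the adjoint of $\mathcal D$ is
\[
\mathcal D^*f=(\epsilon^{-1}\|\Pi w\|_\HH^2-k)f-\mathcal Df .
\]
On the support of $\Theta$, the vector $\Pi w$ is bounded and $\mathcal D\tG\ge c_0$ by \eqref{trans}. Hence
\[
\bbE[\psi^{(n)}(\tG)A]=\bbE\big[\psi^{(n-1)}(\tG)\,\mathcal D^*(A/\mathcal D\tG)\big].
\]
After $n$ steps, $\psi(\tG)$ is multiplied by a function which is bounded by $C_n\epsilon^{-n}\|A\|_{C^n}$ and vanishes outside the support of $A$. Now use \eqref{negl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $0<I(a)<\infty$ and $DG(\nu)=0$ at some minimizer. Then $G((1-t)\nu)\ge a-Ct^2$, so $I(a-Ct^2)\le(1-t)^2I(a)$. Thus $I$ has no finite derivative at $a$. Since $I$ is monotone, such $a$ form a null set. From now on $a$ is regular.

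\textit{Step 1: Moving the position.} Fix $\sigma$, and write $\PP=\PP(G_\sigma)$ and $\Psi_\pp=\psi\circ F_\pp$. For a linear combination $\ZZ$ of products of brackets, set
\[
\Lambda_\pp(\ZZ)=\bbE\big[\Theta\,(\ZZ\Psi_\pp)(z_\pp)\big].
\]
When $\pp$ advances along the flow of a field $Z$, the derivative of $z_\pp$ is $Z(z_\pp)$, and that of $\Psi_\pp$ is $-Z\Psi_\pp$. So the derivative of $(\ZZ\Psi_\pp)(z_\pp)$ is $([Z,\ZZ]\Psi_\pp)(z_\pp)$. Along a linear flow this gives
\begin{equation}\label{lin}
\frac{\rmd}{\rmd\pp}\Lambda_\pp(\ZZ)=\Lambda_\pp([X_0,\ZZ]).
\end{equation}

Now let $\pp=(j,\vartheta)$ be the position at time $\vartheta\in[0,1]$ of the $j$th kick, where $Z=\tau X_1+\sum_l\xi_{j,l}Y_l$. Let $\partial_{j,l}$ be the derivative along the path whose velocity is $\tau^{-1}\mathbf 1_{[t_{j-1},t_j]}$ in the $l$th coordinate and zero in the others. This path has $\HH$-norm $\tau^{-1/2}$, and among the increments it changes only $\xi_{j,l}$. Gaussian integration by parts reads $\bbE[\xi_{j,l}f]=\epsilon\tau\,\bbE[\partial_{j,l}f]$. Since the fields in a kick commute, we have $\partial_{j,l}z_\pp=\vartheta Y_l(z_\pp)$ and $\partial_{j,l}\Psi_\pp=(1-\vartheta)Y_l\Psi_\pp$. Therefore
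\begin{equation}\label{kick}
\frac{\rmd}{\rmd\vartheta}\Lambda_{j,\vartheta}(\ZZ)=\tau\Lambda_{j,\vartheta}(\mathcal L_\vartheta\ZZ)+\epsilon\tau\sum_l\bbE\big[\partial_{j,l}\Theta\;([Y_l,\ZZ]\Psi_\pp)(z_\pp)\big],
\end{equation}
where
\[
\mathcal L_\vartheta\ZZ=[X_1,\ZZ]+\epsilon\sum_l\big(\vartheta Y_l[Y_l,\ZZ]+(1-\vartheta)[Y_l,\ZZ]Y_l\big).
\]

Call $\ZZ$ \emph{balanced} if it is a sum, with bounded coefficients, of terms $\epsilon^{n-1}Z_1\cdots Z_n$ with brackets $Z_i$. By the Leibniz rule, $[X_0,\cdot\,]$, $[Y_l,\cdot\,]$ and $\mathcal L_\vartheta$ preserve this property. We shall apply at most two of these operations to $X_0$, so $n\le3$, and all sums over $l$ converge by Proposition \ref{reg}(i). For such $\ZZ$, the chain rule gives
\[
(\ZZ\Psi_\pp)(z_\pp)=\sum_{n=1}^3\epsilon^{n-1}\psi^{(n)}(G_\sigma)A_n,\qquad\|A_n\|_{C^3(\UU)}\le C .
\]
Lemma \ref{ibp} then yields
\begin{equation}\label{bal}
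|\Lambda_\pp(\ZZ)|\le C\epsilon^{-1}\PP .
\end{equation}
The function $\partial_{j,l}\Theta$ vanishes on $O$ and has $C^3$ norm $O(\tau^{-1/2})$. By the same lemma, the last term of \eqref{kick} is $O(\tau^{1/2}e^{-c/\epsilon})\PP$.

\textit{Step 2: Halving the timestep.} By \eqref{lin}, $\Lambda_\pp(X_0)$ is constant along each linear flow. Denote its successive values by $g_0,\dots,g_M$. Equation \eqref{kick} gives
\[
g_j-g_{j-1}=\tau\int_0^1\Lambda_{j,\vartheta}(\mathcal L_\vartheta X_0)\,\rmd\vartheta+O(\tau^{1/2}e^{-c/\epsilon})\PP .
\]
Fix $\vartheta$ and the balanced operator $\ZZ=\mathcal L_\vartheta X_0$. The positions $(j,\vartheta)$ and $(j+1,\vartheta)$ are separated by parts of two kicks and by a linear flow of length at most $2\tau$. By \eqref{lin}--\eqref{bal},
\[
|\Lambda_{j+1,\vartheta}(\ZZ)-\Lambda_{j,\vartheta}(\ZZ)|\le C(\tau\epsilon^{-1}+\tau^{1/2}e^{-c/\epsilon})\PP .
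\]
Consequently,
\begin{equation}\label{second}
|g_{j+1}-2g_j+g_{j-1}|\le C(\tau^2\epsilon^{-1}+\tau^{1/2}e^{-c/\epsilon})\PP .
\end{equation}

Let $M$ be even. For $\theta\in[0,1]$ choose
\[
\sigma_{2n-1}=t_{2n-1}-\theta\tau/2,\qquad\sigma_{2n}=t_{2n-1}+\theta\tau/2 .
\]
At $\theta=1$ we have $G_\sigma=G_\tau$. At $\theta=0$ each pair of kicks merges into one kick of timestep $2\tau$, so $G_\sigma=G_{2\tau}$. The number $g_j$ is the derivative of $\PP$ with respect to the length of the corresponding linear flow. Hence
\begin{equation}\label{slide}
\partial_\theta\PP=-\frac\tau2\sum_{n=1}^{M/2}(g_{2n}-2g_{2n-1}+g_{2n-2}).
\end{equation}
Divide by $\PP$, use \eqref{second}, and integrate in $\theta$:
\[
|\log\PP(G_{2\tau})-\log\PP(G_\tau)|\le C(\tau^2\epsilon^{-1}+\tau^{1/2}e^{-c/\epsilon}).
\]

\textit{Step 3: Proof of \eqref{main1}.} Sum the last estimate over the timesteps $\tau/2,\tau/4,\dots$. By Proposition \ref{reg}(ii),
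\[
|\log\PP(G_\tau)-\log\PP(G)|\le C(\tau^2\epsilon^{-1}+e^{-c/\epsilon}).
\]
For $\tG=G_\tau+\theta(G_h-G_\tau)$, Lemma \ref{ibp} and Proposition \ref{reg}(iii) with $b=2/\gamma$ give
\[
|\partial_\theta\PP(\tG)|=\big|\bbE[\psi'(\tG)\,\Theta\,(G_h-G_\tau)]\big|\le C\tau^2\epsilon^{-1}\PP(\tG).
\]
Together with \eqref{negl}, these estimates prove \eqref{main1} for the ratio $\bbE[\psi(G_h)]/\bbE[\psi(G)]$. It remains to let $\psi\downarrow\mathbf 1_{[a,\infty)}$.

\textit{Step 4: Rate functions.} Fix $h$. Since $G_h$ is continuous, Schilder's theorem gives $\limsup\epsilon\log P_h^\epsilon\le-I_h(a)$. By Lemma \ref{local}, $I_h(a)\le I+c$, and a minimizer $\nu$ for $I_h(a)$ lies in $O$. By \eqref{trans}, $G_h(\nu+t\Pi\nu)>a$ for small $t>0$. The lower bound in Schilder's theorem thus gives $\epsilon\log P_h^\epsilon\to-I_h(a)$. The same argument applies to $G$, because the closed set $\EE\setminus\UU$ has rate at least $I+1$. Finally, multiply \eqref{main1} by $\epsilon$ and let $\epsilon\to0$.
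\end{proof}

Thus $P_h^\epsilon/P^\epsilon\to1$ if $\epsilon\to0$ and $\tau=o(\sqrt\epsilon)$. This condition cannot be weakened.

\begin{prop}\label{sharp}
For $d=q=1$ there are data, an observable and a regular threshold such that, for all small $\epsilon$ and $\tau$,
\[
I(a)-I_h(a)\ge c\tau^2,\qquad\log(P_h^\epsilon/P^\epsilon)\ge c\tau^2/\epsilon-Ce^{-c/\epsilon}.
\]
\end{prop}

\begin{proof}
Take $T=1$, $u_0=\mu(1+e^{\bfi x})$, $\phi_1=1$, and $\phi_l=0$ for $l>1$. Let $z$, $z_\tau$ and $z_h$ be the coefficients of $e^{2\bfi x}$ at time $1$ in the exact, split and fully discrete solutions without noise. Duhamel's formula gives
\[
z=\bfi\lambda\mu^3e^{-4\bfi}\int_0^1e^{2\bfi t}\rmd t+O(\mu^4).
\]
In $z_\tau$ the integral is replaced by its midpoint sum, which multiplies it by $\tau/\sin\tau$.

Repeat the derivation of \eqref{second} and \eqref{slide} with $w=0$, omitting $\Theta$, $\psi$ and the expectation. The variational bounds in the proof of Proposition \ref{reg} include derivatives in the initial datum. We find that $z_\tau-z$ and its first four derivatives in $\mu$ are $O(\tau^2)$. Fix a small $\mu>0$. Taylor's formula and Proposition \ref{reg}(iii) give
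\[
z_h/z=1+\tau^2\big(\tfrac16+O(\mu)+o(1)\big),\qquad\tau\to0 .
\]

Let $F(u)=\operatorname{Im}(\hat u(2)/z)$ and $a=\frac12$. The noise multiplies both solutions by $e^{\bfi X}$, where $X=-w_1(1)$ has law $N(0,\epsilon)$. So $G=\sin X$ and $G_h=\operatorname{Im}(e^{\bfi X}z_h/z)$. Both events are $2\pi$-periodic unions of intervals in $X$. Their endpoints nearest to zero are $\pi/6$ and $x_h$, where
\[
x_h=\frac\pi6-\tau^2\Big(\frac1{6\sqrt3}+O(\mu)+o(1)\Big).
\]
All other endpoints change the probabilities by a factor $1+O(e^{-c/\epsilon})$. The claims follow because $x\mapsto e^{x^2/2\epsilon}\,\bbP(X\ge x)$ is decreasing.
\end{proof}

\section{Numerical asymptotics and complexity}\label{sec4}

By Proposition \ref{sharp}, even a perfect sampler for $P_h^\epsilon$ needs at least of order $\epsilon^{-1/2}$ timesteps in general. In this section we isolate the deterministic quantity responsible for this loss and compute it separately.

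We count operations on real numbers. Arithmetic, comparisons, elementary functions, real roots of univariate polynomials of bounded degree, and uniform or Gaussian random numbers have unit cost.

\begin{assumption}\label{ass2}
Point values of $u_0$ and of the $\phi_l$ have unit cost. On trigonometric polynomials of degree $N$, the observable $F$ and its gradient can be evaluated at a cost polynomial in $N$.
\end{assumption}

\begin{thm}\label{thm2}
Let Assumptions \ref{ass1} and \ref{ass2} hold, let $a$ be regular, and let $\eta>0$. There are $c,C,\epsilon_0>0$ and a randomized algorithm with the following property. Given $\epsilon\le\epsilon_0$ and $\delta\in[e^{-c/\epsilon},\frac12]$, it performs at most $C\epsilon^{-\eta}\delta^{-2-\eta}$ operations and returns $\widehat P$ with
\[
\bbE\big|\widehat P/P^\epsilon-1\big|^2\le\delta^2 .
\]
\end{thm}

The algorithm uses finitely many rational parameters. They depend on the problem and on $\eta$, but not on $\epsilon$ or $\delta$.

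We first reduce the problem to a sphere. Let $J=[r_0-\rho_1,r_0+\rho_1]$ and let $\rho_2\in(0,\rho_1)$. Consider unit vectors $\omega\in\HH$ with $\operatorname{dist}_\HH(r_0\omega,\MM)\le2\rho_2$, and paths $y$ with $\|y\|_\EE\le2\rho_2$. By \eqref{trans}, the function $r\mapsto G(r\omega+y)$ has slope at least $c_0/(2r_0)$ on $J$. Its value at $r_0$ is $a+O(\rho_2)$. For small $\rho_2$, it therefore takes the value $a$ at a unique point $r_*(\omega,y)$, which lies in the middle half of $J$. Put
\[
\Phi(\omega,y)=\tfrac12r_*(\omega,y)^2,
\]
and define $\Phi_h$ in the same way from $G_h$, for small $\tau$. By implicit differentiation and Proposition \ref{reg}, $\Phi$ and $\Phi_h$ are uniformly smooth, and
\begin{equation}\label{Phih}
\|\Phi_h(\omega,\cdot)-\Phi(\omega,\cdot)\|_{C^2}\le C\tau^\alpha .
\end{equation}
Let $L$ bound their first and second derivatives in $y$ for the norm of $\EE$. Neither $L$ nor $\rho_2$ depends on $m$. We may therefore enlarge $m$ so that $\kappa=m^{-2/p}$ satisfies
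\begin{equation}\label{kappa}
L\kappa^2\le\min\{\rho_2/4,\ 1/100\},\qquad\sup_{\nu\in\MM}\|(1-\Pi)\nu\|_\HH<\rho_2/4 .
\end{equation}

Let $\rmd\omega$ be the uniform probability measure on the unit sphere of $V\cong\mathbb R^k$. A \emph{cell} is the radial projection onto this sphere of a dyadic cube in a face of $[-1,1]^k$. Fix a finite union $D$ of cells such that
\[
\{\omega:\operatorname{dist}_\HH(r_0\omega,\MM)\le\rho_2/2\}\subset D\subset\{\omega:\operatorname{dist}_\HH(r_0\omega,\MM)\le\rho_2\}.
\]
Let $V^\perp$ be the orthogonal complement of $V$ in $\HH$, and let $\nabla^\perp$ be the gradient with respect to $y\in V^\perp$. By \eqref{tail} and \eqref{kappa}, the map
\begin{equation}\label{contr}
y\longmapsto-\nabla^\perp\Phi(\omega,y)
\end{equation}
sends the ball of radius $2L\kappa$ in $V^\perp$ into the ball of radius $L\kappa$, and has Lipschitz constant at most $L\kappa^2$. Its fixed point $y(\omega)$ is smooth in $\omega$ and satisfies $\|y(\omega)\|_\EE\le\rho_2/4$. It minimizes $\Phi(\omega,y)+\frac12\|y\|_\HH^2$ on the ball, where the Hessian of this function lies between $\frac12$ and $\frac32$. The \emph{reduced action}
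\[
S(\omega)=\Phi(\omega,y(\omega))+\tfrac12\|y(\omega)\|_\HH^2
\]
is thus smooth near $D$. We assume nothing about its set of minimizers.

Put $\zeta=(1-\Pi)B$ and $Q_\epsilon(t)=\sum_{i<k/2}\epsilon^{k/2-1-i}t^i/i!$. With $y=y(\omega)$, define
\begin{align*}
\mathcal R&=\epsilon^{-1}\big[\Phi(\omega,y+\sqrt\epsilon\zeta)-\Phi(\omega,y)+\sqrt\epsilon\langle y,\zeta\rangle_\HH\big],\\
A(\omega,\zeta)&=\mathbf 1_{\{\sqrt\epsilon\|\zeta\|_\EE\le\rho_2\}}\,Q_\epsilon\big(\Phi(\omega,y+\sqrt\epsilon\zeta)\big)\,e^{-\mathcal R},
\end{align*}
where $\langle y,\zeta\rangle_\HH$ is a Wiener integral. Now let $M$ be a power of two, let $M,N\ge m$, and put $\Pi_h=\Pi_{M,N}$. Define $y_h(\omega)$ and $A_h(\omega,\zeta)$ in the same way, with $\Phi_h$ in place of $\Phi$ and $\Pi_h\zeta$ in place of $\zeta$. Since $G_h=G_h\circ\Pi_h$, we have $y_h(\omega)\in\Pi_h\HH$. So $A_h$ involves only the scheme \eqref{scheme} and finitely many Gaussian variables.

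\begin{prop}\label{factor}
For small $\epsilon$,
\begin{equation}\label{formula}
P^\epsilon=\big(1+O(e^{-c/\epsilon})\big)\,\epsilon^{1-k/2}\int_De^{-S(\omega)/\epsilon}\,\bbE[A(\omega,\zeta)]\,\rmd\omega .
\end{equation}
Uniformly in $\omega\in D$ and in small $\epsilon$ and $\tau$,
\begin{equation}\label{amp}
\bbE[A]\ge c,\qquad\bbE[A^2]\le C,\qquad\bbE|A_h-A|^2\le C(\tau^{2\alpha}+e^{-c/\epsilon}).
\end{equation}
\end{prop}

\begin{proof}
Write $\Pi w=r\omega$ and $y=w-\Pi w$. The variables $r,\omega,y$ are independent, $\omega$ is uniform, $y=\sqrt\epsilon\zeta$, and $r^2/\epsilon$ is $\chi^2_k$-distributed. Since $k$ is even,
\[
\bbP(r^2/2\ge t)=\epsilon^{1-k/2}Q_\epsilon(t)e^{-t/\epsilon}.
\]
By \eqref{kappa}, the set $\{\omega\in D,\ r\in J,\ \|y-y(\omega)\|_\EE\le\rho_2\}$ is a neighborhood of $\MM$. On this set, $G\ge a$ if and only if $r^2/2\ge\Phi(\omega,y)$. By Lemma \ref{local}, restricting the event to this set causes a relative error $O(e^{-c/\epsilon})$. Removing the constraint $r\le r_0+\rho_1$ causes an error of the same form, because $\epsilon\log P^\epsilon\to-r_0^2/2$. Now integrate in $r$ and translate $y$ by $y(\omega)$. The Cameron--Martin formula gives \eqref{formula}.

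The fixed point equation implies $\langle y(\omega),\zeta\rangle_\HH=-D_y\Phi(\omega,y(\omega))\zeta$ almost surely. So, on the event $\sqrt\epsilon\|\zeta\|_\EE\le\rho_2$,
\begin{equation}\label{taylor}
\mathcal R=\int_0^1(1-t)\,D_y^2\Phi\big(\omega,y(\omega)+t\sqrt\epsilon\zeta\big)[\zeta,\zeta]\,\rmd t .
\end{equation}
The analogous formula holds for the scheme. Since $\|\Pi_h\zeta\|_\EE\le\|\zeta\|_\EE$, we get $A+A_h\le Ce^{L\|\zeta\|_\EE^2/2}$ everywhere, and $A\ge ce^{-L\|\zeta\|_\EE^2/2}$ on this event.

By \eqref{tail}, every functional of norm one on $\EE$ has variance at most $\kappa^2$ at $\zeta$. Hence $\bbE e^{K\|\zeta\|_\EE^2}<\infty$ for all $K<1/(2\kappa^2)$ by \cite[Corollary 3.2]{LT}, and in particular for $K=4L$. This proves the first two bounds in \eqref{amp}. It also shows that the complementary event contributes $O(e^{-c/\epsilon})$ to the third bound.

On the event $\sqrt\epsilon\|\zeta\|_\EE\le\rho_2$, we may replace $\Pi_h\zeta$ by $\zeta$ in $A_h$. By \eqref{Phih} and the contraction property, $\|y_h(\omega)-y(\omega)\|_\HH\le C\tau^\alpha$. Then \eqref{Phih} and \eqref{taylor} give
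\[
|A_h-A|\le C\tau^\alpha(1+\|\zeta\|_\EE^2)e^{L\|\zeta\|_\EE^2/2},
\]
and the right side has second moment $O(\tau^{2\alpha})$.
\end{proof}

There is no negative power of $\epsilon$ in \eqref{amp}. Only the deterministic function $S$ has to be computed with an accuracy that depends on $\epsilon$.

\begin{prop}\label{action}
There is $C_0$ with the following property. For every integer $b\ge1$ and every large power of two $n$, one can compute in $C_bn^{C_0}$ operations a partition of $D$ into $O(n^{k-1})$ cells and a function $\widehat S$ with
\[
|\widehat S-S|\le C_bn^{-b}.
\]
On each cell, $\widehat S$ is a polynomial of degree at most $kb$ in the coordinates of the cube.
\end{prop}

\begin{proof}
Since $S$ is smooth, tensor product interpolation reduces the task to computing $S(\omega)$ with accuracy $O(n^{-b})$ at $O(n^{k-1})$ nodes. In this proof, constants may depend on $b$, but exponents of $n$ in operation counts do not.

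\textit{Step 1: The minimizer is piecewise smooth in time.} Let $\nu=r_*\omega+y(\omega)$ and $u=u^\nu$. The fixed point equation reads $y(\omega)=\mu(1-\Pi)\nabla G(\nu)$, where $\mu=r_*/DG(\nu)\omega$ is bounded. Let $u^*\in C([0,T];\bbH^{-s_0})$ solve the adjoint of the linearization of \eqref{skeleton}, with terminal value $DF(u(T))$. By Duhamel's formula,
\[
\dot\nu_l(t)=\mu\langle u^*(t),-\bfi\phi_lu(t)\rangle_0+c_l(t).
\]
Here $c_l$ is bounded, is constant on each of $m$ equal subintervals of $[0,T]$, and vanishes for $l>m$.

On each subinterval, $\phi\cdot\dot\nu$ is therefore continuous with values in $C^\infty$. Suppose that it is $C^j$ in time. The equations for $u$ and $u^*$ then show that $u$ is $C^{j+1}$ with values in $C^\infty$, and that $u^*$ is $C^{j+1}$ with values in $\bbH^{-s_0-2j-2}$. So $\phi\cdot\dot\nu$ is $C^{j+1}$. By induction, every piecewise $C^j$ norm of $\dot\nu_l$ decays faster than any power of $l$, uniformly in $\omega$.

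Let $\mathcal Q_n\supset V$ consist of the paths with $\nu_l=0$ for $l>n$ whose velocities are polynomials of degree less than $b$ on each of $n$ equal subintervals. Its dimension is $bn^2$. The orthogonal projection of $y(\omega)$ onto $\mathcal Q_n$ lies in $V^\perp$ and is within $O(n^{-b})$ of $y(\omega)$ in $\HH$. Restricting the minimization which defines $S(\omega)$ to $\mathcal Q_n\cap V^\perp$ thus changes its value by $O(n^{-2b})$.

\textit{Step 2: Evaluation of $G$ on $\mathcal Q_n$.} Let $\nu\in\mathcal Q_n\cap\UU$ with $\|\nu\|_\HH\le C$. Consider the collocation system
\[
\dot z=f(t,z):=\bfi\Delta z+\mathcal I_n\big[\bfi\lambda|z|^{2q}z-\bfi(\phi\cdot\dot\nu)z\big],\qquad z(0)=\mathcal I_nu_0 .
\]
Its linear part is skew-adjoint in $L^2$. So $\langle D_zf\,e,e\rangle_0\le C\|e\|_0^2$ when $\|z\|_{L^\infty}$ is bounded. As in Step 3 of the proof of Proposition \ref{reg}, $\|z-u^\nu\|_{s_0}$ decays faster than any power of $n$.

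On each of the $n$ subintervals, $f$ is a real polynomial in $(t,z)$. By inverse inequalities in space and time, its derivatives of order $j$ are $O(n^{C_1(j+1)})$ on bounded subsets of $L^2$, with an integer $C_1=C_1(d,q)$. Hence the $i$th Taylor coefficient in time of a solution, and its derivative with respect to $z$, are $O(n^{2C_1i})$.

Apply the Taylor method of order $b'$ with timestep $\tau'=Tn^{-4C_1}$. The derivative of one step is $\mathrm{Id}+\tau'D_zf+O(\tau')$. Since $\tau'\|D_zf\|^2\le C$, it has norm at most $1+C\tau'$ as long as $\|z\|_{L^\infty}$ is bounded. The local error is $O(n^{-2C_1(b'+1)})$. For large $b'$, the inverse inequality maintains the $L^\infty$ bound. In this way we compute $G(\nu)$ with an error below any prescribed power of $1/n$. The cost is a power of $n$ whose exponent does not depend on $b$ or $b'$.

\textit{Step 3: Minimization.} Bisection now gives $\Phi(\omega,y)$ for $y\in\mathcal Q_n\cap V^\perp$, and difference quotients give its gradient in this space. Both errors can be made smaller than any prescribed power of $1/n$. The orthogonal projection of \eqref{contr} onto $\mathcal Q_n\cap V^\perp$ is still a contraction. After $O(\log n)$ iterations we obtain the restricted minimum with accuracy $O(n^{-b})$.
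\end{proof}

The weight $e^{-S/\epsilon}$ may concentrate near a singular set. A grid resolving it would have a number of points polynomial in $1/\epsilon$, with an exponent depending on $k$. The next result avoids such a grid.

\begin{prop}\label{sampler}
Suppose that $|\widehat S-S|\le\epsilon$ in Proposition \ref{action}. There is a probability density $\varpi$ on $D$ which can be sampled and evaluated in $O(n^k+\log^2(1/\epsilon))$ operations, and which satisfies
\[
e^{-S(\omega)/\epsilon}\le Cn^k\log^k(1/\epsilon)\;\varpi(\omega)\int_De^{-S/\epsilon}\,\rmd\omega\qquad\text{for a.e. }\omega\in D .
\]
\end{prop}

\begin{proof}
Put $K=\lceil k\log_2(1/\epsilon)\rceil$ and $\varkappa=2^{-K}$.

\textit{Step 1: Sampling a sublevel set.} Let $\Sigma\subset[0,1]^{k-1}$ be a sublevel set of a polynomial of bounded degree. Put $f_{k-1}=\mathbf 1_\Sigma$, and define recursively, for $x'\in[0,1]^{i-1}$,
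\[
f_{i-1}(x')=\sup\big\{t|\mathcal J|:\ t\in[0,1],\ \mathcal J\subset[0,1]\text{ an open interval},\ f_i(x',\cdot)\ge t\text{ on }\mathcal J\big\}.
\]
Since $f_{i-1}\le\int_0^1f_i\,\rmd x_i$, we have $f_0\le|\Sigma|$.

By the Tarski--Seidenberg theorem \cite{BCR}, the condition $f_i(x',x_i)\ge t$ is a fixed Boolean combination of polynomial inequalities in $x'$, $x_i$, $t$ and the coefficients defining $\Sigma$. So the set $\{x_i:f_i(x',x_i)\ge t\}$ consists of boundedly many intervals and points, which can be computed in $O(1)$ operations. For $t>0$, its length is at most $Cf_{i-1}(x')/t$.

Sample $x_1,\dots,x_{k-1}$ successively. Given $x'$, choose $t$ uniformly from $\{0\}\cup\{2^{-j}:0\le j\le K\}$. Then choose $x_i$ uniformly from $\{f_i(x',\cdot)\ge t\}$, or from $[0,1]$ if this set is null. For a.e.\ $x_i$, the conditional density is at least
\[
\frac cK\,\frac{f_i(x',x_i)+\varkappa}{f_{i-1}(x')+\varkappa}.
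\]
To see this, use the dyadic $t\in(f_i/2,f_i]$ if $f_i\ge\varkappa$, and use $t=0$ otherwise. The product of these bounds telescopes. Together with the option $t=0$ at every stage, this shows that the joint density satisfies
\begin{equation}\label{dens}
\varpi_\Sigma\ge cK^{1-k}\Big(1+\frac{\mathbf 1_\Sigma}{|\Sigma|+\varkappa}\Big)\qquad\text{a.e.}
\end{equation}
It can be evaluated in $O(K)$ operations.

\textit{Step 2: Mixing over levels and cells.} Identify a cell with $[0,1]^{k-1}$. The Jacobian is explicit and varies by a bounded factor on the cell. The minimum $S_*$ of $\widehat S$ on the cell is computed in $O(1)$ operations, again by the Tarski--Seidenberg theorem. Put
\[
g=e^{-(\widehat S-S_*)/\epsilon},\qquad\Sigma_j=\{\widehat S\le S_*+j\epsilon\}\quad(1\le j\le K),\qquad\Sigma_0=\emptyset .
\]
Since $S$ is Lipschitz and $|\widehat S-S|\le\epsilon$, we have $\int g\ge c\epsilon^{k-1}\ge c\varkappa$. Also $\int g\ge e^{-j}|\Sigma_j|$. On $\Sigma_j\setminus\Sigma_{j-1}$ we therefore have
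\[
g\le e^{1-j}\le\frac{C}{|\Sigma_j|+\varkappa}\int g,
\]
and outside $\Sigma_K$ we have $g\le\varkappa\le C\int g$. By \eqref{dens}, the average of $\varpi_{\Sigma_1},\dots,\varpi_{\Sigma_K}$ is at least $cK^{-k}g/\int g$. Choosing the cell uniformly at random gives $\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c_1>0$ be a small constant. Take the smallest admissible $n$ in Proposition \ref{action} for which $C_bn^{-b}\le c_1\epsilon\delta$. Then $n\le C(\epsilon\delta)^{-1/b}$. Draw $\omega$ from $\varpi$, independently of $\zeta$, and put
\[
\Gamma=\epsilon^{1-k/2}e^{-\widehat S(\omega)/\epsilon}/\varpi(\omega).
\]
With $\Xi=n^k\log^k(1/\epsilon)$, Propositions \ref{factor} and \ref{sampler} give
\begin{equation}\label{Gamma}
\bbE[\Gamma]\le CP^\epsilon,\qquad\bbE[\Gamma^2]\le C\,\Xi\,(P^\epsilon)^2,\qquad|\bbE[\Gamma A]-P^\epsilon|\le C(c_1\delta+e^{-c/\epsilon})P^\epsilon .
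\end{equation}

Use the meshes $M=2^j$, $N=\lceil2^{\gamma j}\rceil$ for $j_0\le j\le j_1$. Here $j_0$ is a fixed large integer, and $j_1$ is the least integer $j\ge j_0$ with $2^{-\alpha j}\le c_1\delta$. Choose the constant $c$ of the theorem, and then $\epsilon_0$, so small that the exponential terms in \eqref{amp} and \eqref{Gamma} are at most $2^{-2\alpha j_1}$.

On each mesh, $\Phi_h$ is computed by bisection, and its gradient by one adjoint run of \eqref{scheme}. The path $y_h(\omega)$ is computed by iterating the contraction. Both iterations converge geometrically. Where $A_h\ne0$, the norm $\|\Pi_h\zeta\|_\HH$ is at most a power of $1/(\epsilon\delta)$. So we obtain a value $\widehat A_j$ of $A_h$ with relative error at most $2^{-\alpha j_1}$ in
\[
C\,2^{j(1+C_2\gamma)}\log^3\frac1{\epsilon\delta}
\]
operations. The constant $C_2$ depends only on $d$ and on Assumption \ref{ass2}. By \eqref{amp}, $\bbE|\widehat A_j-A|^2\le C2^{-2\alpha j}$ for each $\omega$.

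Put $\widehat A_{j_0-1}=0$. For each $j$, average
\[
n_j=\big\lceil c_1^{-1}j_1\,\Xi\,2^{-2\alpha j}\delta^{-2}\big\rceil
\]
independent copies of $\Gamma(\widehat A_j-\widehat A_{j-1})$, using the same $(\omega,\zeta)$ in both terms. Let $\widehat P$ be the sum of these independent averages. By \eqref{Gamma},
\[
|\bbE[\widehat P]-P^\epsilon|\le Cc_1\delta P^\epsilon,\qquad
\operatorname{Var}(\widehat P)\le C\,\Xi\,(P^\epsilon)^2\sum_j\frac{2^{-2\alpha j}}{n_j}\le Cc_1\delta^2(P^\epsilon)^2 .
\]
For small $c_1$, this is the required error bound.

The total cost, including the construction of $\widehat S$ and the sampling of $\omega$, is at most
\[
C\,n^{C_0+2k}\Big(\log\frac1{\epsilon\delta}\Big)^{k+5}\delta^{-(1+C_2\gamma)/\alpha}.
\]
First choose $p$ large and $\gamma$ small, so that $(1+C_2\gamma)/\alpha\le2+\eta/2$. This fixes $k$ and $C_0$. Then choose $b$ with $(C_0+2k)/b\le\eta/4$. The cost is now at most $C\epsilon^{-\eta}\delta^{-2-\eta}$.
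\end{proof}

\end{document}
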